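\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{{\rm d}}
\title{A Sharp Quantitative H-Theorem\\ for Magnetic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a master equation with non-symmetric rates, the squared speed of the distribution in the transport metric is at most $K=1+A^2/4\pi^2$ times the rate at which its relative entropy decreases. Here $A$ is the largest affinity of a cycle of transitions. The inequality holds for every distribution and any number of states, and $K$ is the best constant for every $A$. It gives an optimal limit on how negative $\dd S/\dd t$ can be in a magnetic system. It also extends the Shiraishi--Saito form of the H-theorem to systems without detailed balance, with a loss of the optimal order $A^2$.
\end{abstract}

\newpage

Consider a system with a finite number $N$ of states, occupied with probabilities $P_n>0$. Its entropy is
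\begin{equation}
S=-k\sum_n P_n\ln P_n .
\end{equation}
The distribution is arbitrary, the Gibbs distribution being a special case. It evolves according to
\begin{equation}\label{master}
\frac{\dd P_n}{\dd t}=\sum_m\,(W_{m,n}P_m-W_{n,m}P_n),
\end{equation}
where $W_{n,m}\ge0$ is the constant rate of the transition $n\to m$. A magnetization $\bf M$ gives the rates an antisymmetric part:
\begin{equation}\label{split}
W_{n,m}=W^{(s)}_{n,m}+W^{(a)}_{n,m},\qquad
W_{m,n}=W^{(s)}_{n,m}-W^{(a)}_{n,m}.
\end{equation}
We assume that every state can be reached from every other one, and that $W_{m,n}>0$ whenever $W_{n,m}>0$. The asymmetry need not be small.

Malinowski [1] deduced from (\ref{split}) that $\dd S/\dd t$ may be negative far from the critical point, and that for a given distribution it is positive close to that point. These are statements about the sign. We shall bound the magnitude in both cases.

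Let $\bar P_n>0$ be the stationary solution of (\ref{master}), and put
\begin{equation}
f_n=\frac{P_n}{\bar P_n},\qquad
D(P\|R)=\sum_nP_n\ln\frac{P_n}{R_n}.
\end{equation}
The mean value $\langle g\rangle=\sum_n P_ng_n$ of an observable $g$ changes at the rate
\begin{equation}
v(g)=\sum_{n<m}(W_{n,m}P_n-W_{m,n}P_m)(g_m-g_n).
\end{equation}
The quantity which is never negative, whatever the rates [2], is the Hatano--Sasa entropy production [3]
\begin{equation}\label{sigma}
\sigma=-\frac{\dd}{\dd t}D(P\|\bar P)=-v(\ln f).
\end{equation}
It is related to the entropy by
\begin{equation}\label{balance}
\frac1k\frac{\dd S}{\dd t}=\sigma-v(\ln\bar P).
\end{equation}
The last term vanishes when $\bar P$ is uniform, that is when
\begin{equation}\label{sumrule}
\sum_mW^{(a)}_{n,m}=0\qquad\mbox{for all }n .
\end{equation}
For an isolated system this sum rule follows from unitarity [4]. We impose it only where stated.

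Observables will be measured by
\begin{equation}\label{norm}
\|g\|^2=\sum_{n<m}\Lambda(W_{n,m}P_n,W_{m,n}P_m)\,(g_m-g_n)^2,
\end{equation}
where $\Lambda$ is the logarithmic mean,
\begin{equation}\label{logmean}
\Lambda(x,y)=\frac{x-y}{\ln x-\ln y}=\int_0^1x^{1-s}y^s\,\dd s\le\frac{x+y}2 .
\end{equation}
The maximum over non-constant observables
\begin{equation}
\sigma_*=\max_g\frac{v(g)^2}{\|g\|^2}
\end{equation}
is the squared speed of $P(t)$ in the transport metric of [5,6]. It is called the excess entropy production in [6].

Under detailed balance $\sigma_*=\sigma$, and the entropy produced in a time $t$ is at least $D(P(0)\|P(t))$ [7]. Both statements fail without detailed balance. The extension given in [7] then involves a distribution evolved with the time-reversed rates, and the known comparisons of the two kinds of entropy production bound $\sigma$ from above [8,9]. A lower bound on $\sigma$ is the missing direction. For infinitesimal deviations from $\bar P$ it is essentially contained in the inequality of Ohga, Ito and Kolchinsky [10], where the number $A/2\pi$ appears. We shall prove it for all distributions, with no loss in the constant.

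\bigskip

We begin by resolving the stationary current into cycles, as in [10,11]. Put
\begin{equation}
Q_{n,m}=W_{n,m}\bar P_n,\qquad J_{n,m}=Q_{n,m}-Q_{m,n}.
\end{equation}
Since $\sum_mJ_{n,m}=0$, we can follow positive currents until a state is repeated. We subtract the smallest current of the resulting loop from all its links, and start again. Each step exhausts at least one link. We thus obtain finitely many oriented cycles $C$ without self-intersections, all running along the current, and weights $j_C>0$ such that
\begin{equation}\label{cycles}
J_{n,m}=\sum_{C\ni(n\to m)}j_C\qquad\mbox{whenever }J_{n,m}>0 .
\end{equation}
The affinity of a cycle is
\begin{equation}\label{aff}
a_C=\sum_{(n\to m)\in C}\ln\frac{W_{n,m}}{W_{m,n}}
=\sum_{(n\to m)\in C}F_{n,m},\qquad
F_{n,m}=\ln\frac{Q_{n,m}}{Q_{m,n}}>0 .
\end{equation}
Let $A\ge0$ be an upper bound for the $a_C$ in any one decomposition (\ref{cycles}), and define
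\begin{equation}
K=1+\frac{A^2}{4\pi^2}.
\end{equation}
One may always take for $A$ the largest affinity of all cycles without self-intersections. This choice does not require knowledge of $\bar P$.

The main step is to replace each cycle by a continuous circle of length $a_C$, in such a way that $v(g)$, $\sigma$ and $\|g\|^2$ are all reproduced exactly. Take a link $n\to m$ with $J=J_{n,m}>0$ and $F=F_{n,m}$. Then
\[
Q_{n,m}=\frac{Je^F}{e^F-1},\qquad Q_{m,n}=\frac{J}{e^F-1},
\]
and hence
\begin{equation}\label{alpha}
W_{n,m}P_n-W_{m,n}P_m=J\alpha,\qquad
\alpha=\frac{e^Ff_n-f_m}{e^F-1}.
\end{equation}
This has the form of the Scharfetter--Gummel current [12], which suggests the interpolation
\begin{equation}\label{interp}
f(x)=\alpha+(f_n-\alpha)e^x,\qquad0\le x\le F .
\end{equation}
The function $f(x)$ runs monotonically from $f_n$ to $f_m$, so it is positive, and it satisfies $f-f'=\alpha$. Dividing this equation by $f$ and integrating we get
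\[
\alpha\int_0^F\frac{\dd x}f=F-\ln\frac{f_m}{f_n}=\ln\frac{W_{n,m}P_n}{W_{m,n}P_m}.
\]
Together with (\ref{alpha}) this gives
\begin{equation}\label{resist}
\int_0^F\frac{\dd x}f=\frac J\Lambda,\qquad
\Lambda=\Lambda(W_{n,m}P_n,W_{m,n}P_m),
\end{equation}
the case $\alpha=0$ following by continuity. We interpolate the observable by
\[
g(0)=g_n,\qquad g'(x)=\frac{\Lambda\,(g_m-g_n)}{Jf(x)},
\]
so that $g(F)=g_m$ by (\ref{resist}). The contributions of the link to $v(g)$, $\|g\|^2$ and $\sigma$ are then, respectively,
\begin{subequations}\label{link}
\begin{align}
J\alpha\,(g_m-g_n)&=J\int_0^F(f-f')\,g'\,\dd x,\\
\Lambda\,(g_m-g_n)^2&=J\int_0^Ff\,g'^2\,\dd x,\\
-J\alpha\ln\frac{f_m}{f_n}&=J\int_0^F\frac{f'^2}f\,\dd x-J(f_m-f_n).
\end{align}
\end{subequations}

Now insert (\ref{cycles}) for the prefactor $J$ in (\ref{link}), and join the intervals belonging to one cycle into a circle. On this circle $f$ and $g$ are continuous and piecewise smooth, and the differences $f_m-f_n$ add up to zero. We obtain
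\begin{equation}\label{sums}
\begin{gathered}
v(g)=v_0+\sum_Cj_Cv_C,\qquad
\sigma=\sigma_0+\sum_Cj_C\sigma_C,\\
\|g\|^2=\|g\|_0^2+\sum_Cj_C\|g\|_C^2,
\end{gathered}
\end{equation}
where
\begin{equation}
v_C=\oint(f-f')\,g'\,\dd x,\qquad
\sigma_C=\oint\frac{f'^2}f\,\dd x,\qquad
\|g\|_C^2=\oint fg'^2\,\dd x .
\end{equation}
The index $0$ marks the links with $J_{n,m}=0$. On such a link $W_{n,m}P_n-W_{m,n}P_m=\Lambda\ln(f_n/f_m)$. Hence $\sigma_0=\|\ln f\|_0^2$, and the Schwarz inequality gives
\begin{equation}\label{zero}
v_0^2\le\sigma_0\|g\|_0^2 .
\end{equation}

Consider one circle, of length $a=a_C$, and put $Z=\oint\dd x/f$ and $c=a/Z$. Since $\oint g'\dd x=0$, we may replace $f-f'$ by $f-c-f'$ in $v_C$. By the Schwarz inequality,
\begin{equation}\label{schwarz}
v_C^2\le\|g\|_C^2\oint\frac{(f-c-f')^2}f\,\dd x
=\|g\|_C^2\left(\sigma_C+\oint f\,\dd x-\frac{a^2}Z\right).
\end{equation}
The mixed term has dropped out because $(f-c)f'/f$ is the derivative of $f-c\ln f$. The last two terms are controlled by the inequality of Exner, Harrell and Loss [13],
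\begin{equation}\label{ehl}
\oint f\,\dd x-\frac{a^2}Z\le\frac{a^2}{4\pi^2}\oint\frac{f'^2}f\,\dd x .
\end{equation}
We recall a short proof (compare [14]). The function
\[
w(x)=\sqrt{f(x)}\,\exp\left(\frac{i\pi}Z\int_0^x\frac{\dd y}{f(y)}\right)
\]
satisfies $w(a)=-w(0)$. Its expansion in the functions $e^{i(2l+1)\pi x/a}$ shows that $\int|w'|^2\dd x\ge(\pi/a)^2\int|w|^2\dd x$. As $|w|^2=f$ and $|w'|^2=f'^2/(4f)+\pi^2/(Z^2f)$, this is (\ref{ehl}).

From (\ref{schwarz}) and (\ref{ehl}) we have $v_C^2\le K\sigma_C\|g\|_C^2$. We insert this and (\ref{zero}) into (\ref{sums}), and apply the Schwarz inequality to the sum over cycles. The result is our basic inequality: \emph{for every distribution and every observable,}
\begin{equation}\label{basic}
v(g)^2\le K\,\sigma\,\|g\|^2 .
\end{equation}

\bigskip

The first consequence concerns negative entropy production. Taking $g=\ln\bar P$ in (\ref{basic}) and using (\ref{balance}) we find
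\begin{equation}\label{negative}
\frac1k\frac{\dd S}{\dd t}\ \ge\ \sigma-\sqrt{K\sigma}\,\|\ln\bar P\|\ \ge\ -\frac K4\,\|\ln\bar P\|^2 .
\end{equation}
Thus the entropy can decrease only while $\sigma<K\|\ln\bar P\|^2$.

For the consequences at finite times we need the elementary inequality
\begin{equation}\label{elem}
x(e^z-1-z)+y(e^{-z}-1+z)\ge\Lambda(x,y)\,z^2,\qquad x,y>0,
\end{equation}
a dual form of the quadratic bound of [15]. Its left side equals $z^2b(z)$, where
\[
b(z)=\int_0^1(1-s)(xe^{sz}+ye^{-sz})\,\dd s
\]
is convex. At $z=\ln(y/x)$ the substitution $s\to1-s$ in the second term shows that $b'=0$ and $b=\Lambda(x,y)$. This proves (\ref{elem}). Summing it over the links we get
\begin{equation}\label{V}
V(g)\equiv\sum_{n,m}W_{n,m}P_n\,(e^{g_m-g_n}-1-g_m+g_n)\ge\|g\|^2 .
\end{equation}
Stationarity of $\bar P$ gives $V(\ln f)=\sigma$. Hence $\sigma>0$ unless $P=\bar P$, and the choice $g=\ln f$ recovers the known relation $\sigma_*\ge\sigma$. With (\ref{basic}) we therefore have
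\begin{equation}\label{twosided}
\sigma\le\sigma_*\le K\sigma .
\end{equation}

Let us compare a solution $P(u)$ with the same solution read on a different clock, $R(u)=P(\tau(u))$. Here $\tau(u)\ge0$ is continuous and piecewise smooth, with $\tau(0)=0$, and it may run backwards. A reversed clock is used in [7] and a rescaled one in [16]. With $g_n=\ln(R_n/P_n)$, equation (\ref{master}) gives
\begin{align*}
\frac{\dd}{\dd u}D(R\|P)&=\sum_n\frac{\dd R_n}{\dd u}\,g_n-\sum_ne^{g_n}\frac{\dd P_n}{\dd u}\\
&=\tau'\,v(g)-\sum_{n,m}W_{n,m}R_n(e^{g_m-g_n}-1)
=(\tau'-1)\,v(g)-V(g),
\end{align*}
where $v$ and $V$ are evaluated for the distribution $R$. By (\ref{basic}) and (\ref{V}), also applied to $R$, the right side is at most
\[
|\tau'-1|\sqrt{K\sigma(\tau)}\,\|g\|-\|g\|^2\le\frac K4(\tau'-1)^2\sigma(\tau).
\]
Integration yields
\begin{equation}\label{clock}
D\big(P(\tau(t))\,\|\,P(t)\big)\le\frac K4\int_0^t(\tau'(u)-1)^2\,\sigma(\tau(u))\,\dd u .
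\end{equation}

Denote the entropy produced up to the time $s$ by
\begin{equation}
\Sigma(s)=\int_0^s\sigma\,\dd u=D(P(0)\|\bar P)-D(P(s)\|\bar P).
\end{equation}
Let the clock show the true time up to $u=s$, and then return uniformly to $\tau(t)=0$. On the return $\tau'-1=-t/(t-s)$ and $\int\sigma(\tau)\,\dd u=(t-s)\Sigma(s)/s$. Hence
\begin{equation}\label{finite}
\Sigma(s)\ge\frac{4s(t-s)}{Kt^2}\,D(P(0)\|P(t)),\qquad0<s<t .
\end{equation}
By continuity this remains true when some of the $P_n(0)$ vanish. For $K=1$ and $s=t/2$ it is the inequality of Shiraishi and Saito [7].

Next let $P(0)\ne\bar P$, so that $\sigma>0$ at all times. Choose $\tau(u)=u+\delta h(u)$ with $h(u)=\int_0^u\dd u'/\sigma(u')$. The terms of order $\delta^2$ in (\ref{clock}) bound the Fisher information with respect to time:
\begin{equation}\label{fisher}
I(t)\equiv\sum_n\frac1{P_n}\left(\frac{\dd P_n}{\dd t}\right)^2\le\frac K{2h(t)}\le\frac{K\,\Sigma(t)}{2t^2}.
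\end{equation}
The last step is the Schwarz inequality $t^2\le h(t)\Sigma(t)$. The corresponding bound of [16] contains the total entropy production, which grows without limit when detailed balance is broken, whereas $\Sigma(t)$ stays bounded.

Finally, let $|g_m-g_n|\le1$ for every allowed transition. By (\ref{logmean}), $\|g\|^2$ is at most half the mean number of transitions per unit time. Integration of (\ref{basic}) then gives
\begin{equation}\label{speed}
\Sigma(t)\ge\frac{2\,d(t)^2}{K\,\nu(t)},\qquad
d(t)=\max_g|\langle g\rangle_t-\langle g\rangle_0| ,
\end{equation}
where the maximum is over these $g$ and $\nu(t)$ is the mean number of transitions in $[0,t]$. The quantity $d(t)$ is the Wasserstein distance on the graph of transitions. A speed limit with the Hatano--Sasa entropy production was known for the smaller total variation distance [17]. The obstacle to obtaining one for $d(t)$ is discussed in [18].

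\bigskip

We now show that $K$ cannot be lowered for any $A$. Take a ring of $N\ge3$ states with
\begin{equation}\label{ring}
W_{n,n+1}=p,\qquad W_{n+1,n}=q,\qquad p/q=e^{A/N},\qquad p+q=2N^2 .
\end{equation}
Its affinity is $A$ and it obeys (\ref{sumrule}). With $\theta=2\pi/N$, equation (\ref{master}) has the solution
\[
P_n(t)=\frac1N\left[1+\varepsilon e^{-rt}\cos(n\theta-\omega t)\right],
\]
where $r=(p+q)(1-\cos\theta)$ and $\omega=(p-q)\sin\theta$. To leading order in $\varepsilon$,
\[
\sigma=\frac{r\varepsilon^2}2e^{-2rt},\qquad
I=\frac{(r^2+\omega^2)\varepsilon^2}2e^{-2rt},\qquad
h=\frac{e^{2rt}-1}{r^2\varepsilon^2}.
\]
Therefore
\begin{equation}
\lim_{t\to\infty}\lim_{\varepsilon\to0}2I(t)h(t)=1+\frac{\omega^2}{r^2}
=1+\tanh^2\frac A{2N}\,\cot^2\frac\pi N ,
\end{equation}
which tends to $K$ as $N\to\infty$. So $K$ is optimal in the first inequality (\ref{fisher}). That inequality was derived from (\ref{basic}) through (\ref{clock}) with no change of constant. Hence $K$ is optimal in (\ref{basic}), (\ref{twosided}) and (\ref{clock}) as well, already for the rings (\ref{ring}).

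The same is true of (\ref{negative}). Choose a ring, a distribution and an observable for which $K'=v(g)^2/(\sigma\|g\|^2)$ is arbitrarily close to $K$. The quantities $v(g)$, $\sigma$ and $\|g\|^2$ depend only on $Q$, $f$ and $g$, and they are homogeneous of degree one in $f$. Keeping $Q$ fixed, define a new system by
\[
\bar P_n\propto e^{\eta g_n},\qquad W_{n,m}=Q_{n,m}/\bar P_n,\qquad
P_n\propto f_n\bar P_n,\qquad\eta=2\sigma/v(g).
\]
It has the same $A$, $K'$ and $\eta$. Since $v(\ln\bar P)=2\sigma$ and $\|\ln\bar P\|^2=4\sigma/K'$, equation (\ref{balance}) gives
\begin{equation}
\frac1k\frac{\dd S}{\dd t}=-\sigma=-\frac{K'}4\|\ln\bar P\|^2 .
\end{equation}

For (\ref{finite}) we do not determine the best numerical factor, but the order $A^2$ is necessary. On the ring (\ref{ring}) with $A>0$ take $P_n(0)\propto\phi(n/N)$, where
\[
\phi(x)=8\sin^2(4\pi x)\quad\mbox{for }0\le x\le\tfrac14,
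\]
and $\phi=0$ on the rest of the circle of unit length. The displacement of $n/N$ in a time $t$ is a difference of two Poisson variables divided by $N$. As $N\to\infty$ it becomes Gaussian, with mean $At$ and variance $2t$. Hence $NP_n(t)-\phi_t(n/N)\to0$ uniformly in $n$, where $\phi_t$ is the convolution of $\phi$ with this Gaussian. The integral $\oint\phi'^2/\phi\,\dd x=64\pi^2$ is convex in $\phi$, so convolution does not increase it. At $t=1/(2A)$ we therefore have
\[
\lim_{N\to\infty}\Sigma(t)=\int_0^t\dd u\oint\frac{\phi_u'^2}{\phi_u}\,\dd x\le\frac{32\pi^2}A .
\]
At this time the mean displacement is half the circle. To be found in $[0,\frac14]$ again, the system must deviate from it by at least $\frac14$, which has probability at most $2e^{-A/32}$. By Jensen's inequality $D(P(0)\|P(t))$ is at least minus the logarithm of the probability of that interval. Thus, for $A>32\ln2$,
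\begin{equation}
\liminf_{N\to\infty}\frac{D(P(0)\|P(t))}{\Sigma(t)}\ge\frac A{32\pi^2}\left(\frac A{32}-\ln2\right).
\end{equation}
For large $A$ the right side is asymptotic to $K/256$.

Nor can the affinity in (\ref{finite}) be replaced by the number of states. For a given $t>1$ take three states with $W_{1,2}=1$, $W_{2,3}=t^{-2}$, $W_{3,1}=e^{-t}$ and $P(0)=(1,0,0)$. Then $\bar P\propto(1,t^2,e^t)$, $P_3(t)\le1/t$ and $P_1(t)\le2e^{-t}$, so that
\[
\Sigma(t)\le\ln3+2\ln t+1,\qquad D(P(0)\|P(t))\ge t-\ln2 .
\]
The ratio is unbounded as $t\to\infty$. By continuity it remains so when sufficiently small reverse rates are added.

On the other hand, $A$ need not grow with $N$. Consider the skew scattering of electrons in a ferromagnet [19]. Let the states be unit vectors $\bf e$, forming a finite set invariant under ${\bf e}\to-{\bf e}$, and let
\begin{equation}
W^{(a)}_{{\bf e},{\bf e}'}=\gamma\,{\bf M}\cdot({\bf e}\times{\bf e}'),\qquad
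|W^{(a)}_{{\bf e},{\bf e}'}|\le\mu\,W^{(s)}_{{\bf e},{\bf e}'},\qquad\mu<1,
\end{equation}
with $W^{(s)}$ otherwise arbitrary. The sum rule holds, so $J=2W^{(a)}/N$. Each link with positive current lies on exactly one cycle of the form
\[
{\bf e}\to{\bf e}'\to-{\bf e}\to-{\bf e}'\to{\bf e},
\]
and the four links of this cycle carry equal currents. This is a decomposition (\ref{cycles}) with $a_C\le8\,{\rm artanh}\,\mu$. For any number of states we may therefore take
\begin{equation}
K=1+\frac{16}{\pi^2}\,{\rm artanh}^2\mu .
\end{equation}

\bigskip

\noindent IN CONCLUSION: At any distance from the critical point the entropy production obeys
\begin{equation}\label{c1}
\frac{\dd S}{\dd t}\ge-\frac k4\left(1+\frac{A^2}{4\pi^2}\right)\|\ln\bar P\|^2 ,
\end{equation}
and the constant cannot be improved. If the sum rule (\ref{sumrule}) holds, then $\dd S/\dd t=k\sigma$ and the H-theorem takes the stronger forms
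\begin{equation}\label{c2}
\frac{k\,\sigma_*}{1+A^2/4\pi^2}\le\frac{\dd S}{\dd t}\le k\,\sigma_* ,
\end{equation}
again with the best constants, and
\begin{equation}\label{c3}
S(t/2)-S(0)\ge\frac{k\,D(P(0)\|P(t))}{1+A^2/4\pi^2},
\end{equation}
with the best order in $A$. Without the sum rule, (\ref{c2}) and (\ref{c3}) hold with $-kD(P\|\bar P)$ in place of $S$.

Close to the critical point, suppose that the rates depend smoothly on $\bf M$, are symmetric at ${\bf M}=0$, and keep the same set of allowed transitions. Then $A$ and $\|\ln\bar P\|$ are $O(|{\bf M}|)$. Any negative entropy production is therefore $O({\bf M}^2)$, uniformly in the distribution. The bounds (\ref{c2}) and (\ref{c3}) likewise differ from those of the non-magnetic phase only by a factor $1+O({\bf M}^2)$.

The electric conduction discussed in [1] corresponds to the linear limit of these results, which can also be obtained from [10]. Assume (\ref{sumrule}), write (\ref{master}) as $\dd P/\dd t=-LP$, and put $(g,\chi)=N^{-1}\sum_n g_n\chi_n$. For $P=(1+\varepsilon\chi)/N$ with $\varepsilon\to0$, the inequalities (\ref{basic}) and (\ref{logmean}) give
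\[
(g,L\chi)^2\le K\,(\chi,L\chi)\,(g,Lg).
\]
Let $c_n$ be the velocities along the field, with $\sum_n c_n=0$. Solve $L\chi=c$ and $L^{(s)}g=c$, where $L^{(s)}$ is built from $W^{(s)}({\bf M})$ alone. Up to a common factor the two longitudinal conductivities are $\kappa=(c,\chi)$ and $\kappa_{\rm inv}=(c,g)$. The last inequality becomes $\kappa_{\rm inv}^2\le K\kappa\kappa_{\rm inv}$, while the Schwarz inequality gives $\kappa^2=(g,L^{(s)}\chi)^2\le\kappa\kappa_{\rm inv}$. Hence
\begin{equation}
\frac{\kappa_{\rm inv}}{1+A^2/4\pi^2}\le\kappa\le\kappa_{\rm inv}.
\end{equation}
The antisymmetric part of the rates can thus only lower the longitudinal conductivity, and by no more than the factor which enters the H-theorem.

\end{document}
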